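# A sector theorem for Kirillov–Reshetikhin characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simple simply connected complex group with Coxeter number $h$. We study the conjugacy classes at which the characters of all Kirillov–Reshetikhin modules $W^{r,s}$ with $s\le k$ are positive. We show that they form an open cell. When $k$ is even or $k\ge h$, we prove that the elliptic part of such a class lies in the Weyl polytope of $\rho^\vee/(k+h-1)$, and that this polytope is optimal. This extends Schoenberg's sector theorem and the polynomial case of the Aissen–Schoenberg–Whitney theorem to all types. The proof is uniform.

## 1. Introduction

Kirillov–Reshetikhin (KR) modules $W^{r,s}$ are finite dimensional modules over a quantum affine algebra, indexed by a classical node $r$ and an integer $s\ge 1$. Their characters $Q^{(r)}_s$ satisfy a recursion called the $Q$-system [Na, He]. For special nodes, Jang and Scrimshaw [JS] realize the corresponding crystals inside a PBW crystal, which is their limit as $s\to\infty$. In this paper we use the character of this limit, at every node, to study the signs of KR characters as functions on the group. As in [JS], we attach to $G$ its dual untwisted affine Lie algebra.

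In type $A$ this is a classical subject. The KR characters of $SL_n$ are the Toeplitz minors $\det(e_{r+b-a})_{a,b=1}^s$ of the polynomial $\prod_a(1+x_az)=\sum_j e_jz^j$. Aissen, Schoenberg and Whitney [ASW] proved that all Toeplitz minors are nonnegative only when the $x_a$ are positive. Schoenberg [Sc] proved the sharp finite version: if the minors of order at most $k$ are nonnegative, then
$$|\arg x_a|\le \frac{\pi(n-1)}{k+n-1}.$$
For $k=1$, Eremenko and Fryntov [EF] gave a sharp bound on the distribution of all the arguments. Rietsch [Ri] parameterized the positive locus using the quantum cohomology of the Grassmannian (see also [Ka]). A generalization in the direction of Peterson varieties is studied in [LR].

The main result of this paper is a sector theorem for every simple group. Let $\Omega_k$ be the set of semisimple classes at which $Q^{(r)}_s>0$ for all $r$ and all $s\le k$. The elliptic part of a class $x$ is conjugate to $\exp(2\pi i b)$ for a unique $b$ in the closed fundamental alcove. We call $b$ the *phase* of $x$ and denote it by $\operatorname{ph}(x)$. Put $\mathcal P=\operatorname{conv}(W\rho^\vee)$.

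**Theorem 1.1.** *Let $k\ge2$ and $\ell=k+h-1$.*

1. *If $k$ is even or $k\ge h$, then $\operatorname{ph}(x)\in \frac1\ell\mathcal P$ for all $x\in\Omega_k$. Equivalently, $\omega_r(\operatorname{ph}x)\le\omega_r(\rho^\vee)/\ell$ for every fundamental weight $\omega_r$.*
2. *The class of $g_k:=\exp(2\pi i\rho^\vee/\ell)$ lies in the closure of $\Omega_k$. Hence each of these inequalities is optimal.*

For $SL_n$, the inequality for $r=1$ is Schoenberg's, and the others bound all partial sums of the arguments (Corollary 6.5). Letting $k\to\infty$ gives the Aissen–Schoenberg–Whitney theorem in all types (Corollary 6.4). We fall short of the sharp bound for odd $k<h$. For these $k\geq 3$, the inclusion $\Omega_k\subseteq\Omega_{k-1}$ gives (1) with $\ell-1$ in place of $\ell$.

Let us summarize the proof. The $Q$-system is a discrete Coxeter–Toda flow [HKKR, GSV, Wi], so each $x\in\Omega_k$ has an explicit representative at every time $s<k$. A maximum principle bounds its parameters by those of one extremal class. At the middle time, we factor the representative into two elements whose generalized principal minors have controlled arguments. This step follows the ideas of [HS, WCKQ] for matrices and uses the complex convexity theorem of [GK]. The limit of the KR characters determines these arguments at the extremal class.

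The paper is organized as follows. Section 2 recalls KR characters. Section 3 describes $\Omega_k$ and proves the maximum principle. Sections 4 and 5 treat Coxeter–Toda elements and sectorial elements. Section 6 contains the proof of Theorem 1.1, its consequences, and two problems.

## 2. Kirillov–Reshetikhin characters

### 2.1. Root systems and conjugacy classes

Fix a maximal torus $T$ and a Borel subgroup $B\supset T$ of $G$, with Weyl group $W$. Number the nodes $I_0=\{1,\dots,n\}$ so that an initial segment $I_+$ and its complement $I_-$ each consist of pairwise nonadjacent nodes. Write $\alpha_r=\sum_j a_{jr}\omega_j$.

Let $Q^\vee$ be the coroot lattice, $\mathfrak a$ its real span, and $T_{>0}=\exp\mathfrak a$. We write $t^\lambda$ for the value of a weight $\lambda$ at $t\in T$. The highest root $\theta$ satisfies $\theta(\rho^\vee)=h-1$. For every weight $\lambda$,
$$\sum_{\alpha>0}\langle\lambda,\alpha^\vee\rangle\,\alpha=h\lambda,\qquad \sum_{\alpha>0}\langle\lambda,\alpha^\vee\rangle=2\lambda(\rho^\vee).\tag{2.1}$$
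The first identity holds because its left side is a $W$-equivariant operator of trace $nh$.

A *class* is a point of $T/W$, and $[g]$ denotes the class of the semisimple part of $g\in G$. Every class is $[\exp(a+2\pi i b)]$ with $a\in\mathfrak a$ and a unique $b=\operatorname{ph}(x)$ in the alcove $\{b\in\mathfrak a\mid\alpha_r(b)\ge0,\ \theta(b)\le1\}$. The map $\operatorname{ph}$ is continuous. If $m\geq h$, then the dominant part of $\frac1m\mathcal P$ lies in the alcove. Therefore
$$b\in\tfrac1m\mathcal P\quad\Longrightarrow\quad \operatorname{ph}[\exp(a+2\pi i b)]\in\tfrac1m\mathcal P.\tag{2.2}$$

### 2.2. The $Q$-system and Demazure characters

Let $\widehat{\mathfrak g}$ be the dual untwisted affine Lie algebra of $G$. Thus $\alpha_0=\delta-\Theta$ for the highest short root $\Theta$, and the dual Coxeter number of $\widehat{\mathfrak g}$ is $h$. Put $Q^{(r)}_0=1$ and $Q^{(r)}_{-1}=0$. We use the following two results.

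**(F1)** [Na, He] For $s\ge0$,
$$\bigl(Q^{(r)}_s\bigr)^2=Q^{(r)}_{s+1}Q^{(r)}_{s-1}+\prod_{j\ne r}\bigl(Q^{(j)}_s\bigr)^{-a_{jr}}.\tag{2.3}$$

**(F2)** Write the translation by $w_0\omega_r$ as $w\tau$, with $w$ in the affine Weyl group and $\tau$ a diagram automorphism. Modulo $\delta$, we have $e^{s\Lambda_0}Q^{(r)}_s=\mathcal D_w(e^{s\Lambda_{\tau(0)}})$, where $\mathcal D_w$ is the Demazure operator.

For $s=1$, (F2) is proved in [K]. It follows for all $s$ because these Demazure characters also satisfy (2.3) [CV, KV]; see also [FL].

The $Q_1^{(r)}$ freely generate the character ring, since $Q_1^{(r)}$ is the $r$-th fundamental character plus lower terms. Define
$$C_r(t)=\prod_{\alpha>0}(1-t^{-\alpha})^{-\langle\omega_r,\alpha^\vee\rangle}.$$
For special $r$, this is the character of the limit crystal of [JS]. The next formula is of the kind conjectured in [MY], and it follows from (F2).

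**Lemma 2.1.** *If $t\in T_{>0}$ and $t^{\alpha_j}>1$ for all $j$, then $t^{-s\omega_r}Q^{(r)}_s(t)\to C_r(t)$ as $s\to\infty$.*

*Proof.* The dual of the Demazure module in (F2) is the space of sections of the $s$-th power of an ample line bundle on an affine Schubert variety. Dividing by the extremal section identifies these spaces with an increasing and exhaustive filtration of the functions on the open cell. This cell is an affine space whose weights are the inversions of the translation. Up to the action of $w_0$, exactly $\langle\omega_r,\alpha^\vee\rangle$ of them restrict to $-\alpha$, for each $\alpha>0$. The claim follows by monotone convergence. $\square$

**Lemma 2.2.** *We have $Q^{(r)}_1(g_2)=1$ for all $r$.*

*Proof.* For any weight $\lambda$, let $E(e^{\lambda+\Lambda_0})$ be the value at $g_2$ of the Weyl quotient
$$\sum_{u\in W}\det(u)\,e^{u(\lambda+\rho)}\Big/\sum_{u\in W}\det(u)\,e^{u\rho}.$$
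At level one, the dot action of $s_0$ is $\lambda+\rho\mapsto s_\Theta(\lambda+\rho)+(h+1)\Theta$. Since $g_2^{(h+1)\alpha}=1$ for every root $\alpha$, the functional $E$ is anti-invariant under the dot action of every affine simple reflection $s_j$. The difference $\mathcal D_je^\mu-e^\mu$ is invariant under that action, so $E\circ\mathcal D_j=E$.

By (F2), $Q_1^{(r)}(g_2)=\chi_\omega(g_2)$, where $\omega$ is zero or minuscule. Put $[m]=\sin\frac{\pi m}{h+1}$. Weyl's product formula gives $\chi_\omega(g_2)=\prod[m+1]/[m]$, where $m$ runs over the heights of the coroots with $\langle\omega,\alpha^\vee\rangle=1$. These are the ranks of a minuscule poset, so they are symmetric under $m\mapsto h-m$. As $[m+1]=[h-m]$, the product equals $1$. $\square$

## 3. Positive solutions of the $Q$-system

Suppose that no $Q^{(r)}_s$, $r\in I_0$, vanishes at a class $x$. Define $q_s\in T$ and $y_s^{(r)}$ by
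$$q_s^{\omega_r}=Q^{(r)}_s(x),\qquad y^{(r)}_s=q_s^{-\alpha_r}.$$
Then (2.3) reads
$$Q^{(r)}_{s+1}Q^{(r)}_{s-1}\big/\bigl(Q^{(r)}_s\bigr)^2=1-y^{(r)}_s.\tag{3.1}$$
We have $y_0^{(r)}=1$. On $\Omega_k$, we have $0<y^{(r)}_s<1$ for $1\le s\le k-1$.

The next statement is an analog of the parameterization in [Ri].

**Proposition 3.1.** *For $k\ge1$, the map $(Q^{(r)}_k)_{r}\colon\Omega_k\to\mathbb R^n_{>0}$ is a homeomorphism.*

*Proof.* The coordinates $Q_1^{(r)}$ identify $\Omega_k$ with an open subset of $\mathbb R^n$. Its points correspond to the positive arrays $(Q^{(r)}_s)_{0\le s\le k}$ that have $Q_0^{(r)}=1$ and satisfy (2.3) for $0<s<k$. Fix the last row $z\in\mathbb R^n_{>0}$. Put $w_r=\omega_r(\rho^\vee)>0$, so that $\sum_ja_{jr}w_j=1$.

Consider the operator that replaces each interior entry by the square root of the right side of (2.3). It preserves the entrywise order and weakly increases the array $z_r^{s/k}$. For large $A$, it weakly decreases the larger array with interior entries $A^{w_r(1+s(k-s))}$, because $A^{-2w_r}+A^{-1}\le1$. Monotone iteration therefore gives a solution.

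Let $Q$ and $\widetilde Q$ be two solutions, and let $m=\max_{r,s} w_r^{-1}\log(Q_s^{(r)}/\widetilde Q_s^{(r)})$. Suppose $m>0$, and consider (2.3) at a position where the maximum is attained. Passing from $\widetilde Q$ to $Q$ multiplies the left side by $e^{2mw_r}$. It multiplies the two terms on the right by at most $e^{2mw_r}$ and $e^{m(2w_r-1)}$, respectively. This is a contradiction. Hence $Q\le \widetilde Q$, and equality follows by symmetry.

So the map is a continuous bijection, and invariance of domain completes the proof. $\square$

For $k\ge2$, define the *extremal class* $x_k$ to be the point of $\Omega_{k-1}$ with $Q^{(r)}_{k-1}=1$ for all $r$. It is the positive solution of a restricted $Q$-system (see [KNS]). Uniqueness gives
$$Q^{(r)}_s(x_k)=Q^{(r)}_{k-1-s}(x_k)\qquad(0\le s\le k-1).\tag{3.2}$$
For $A>1$, the point of $\Omega_{k-1}$ with $Q^{(r)}_{k-1}=A^{w_r}$ has $y^{(r)}_{k-1}=A^{-1}$, so it lies in $\Omega_k$. Letting $A\to1$ shows that
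$$x_k\in\overline{\Omega_k}.\tag{3.3}$$

**Proposition 3.2.** *If $x\in\Omega_k$ and $0\le s\le k-1$, then $y^{(r)}_s(x)\le y^{(r)}_s(x_k)\leq 1$.*

*Proof.* The second inequality follows from (3.1) and the definition of $x_k$. For the first, put $\eta=\log y$ and $F(\eta)=-\log(1-e^\eta)$, which is strictly increasing. By (3.1), both $x$ and $x_k$ satisfy
$$2\eta_s^{(r)}-\eta^{(r)}_{s+1}-\eta^{(r)}_{s-1}+\sum_ja_{jr}F(\eta^{(j)}_s)=0\qquad(1\le s\le k-2).$$
Let $d$ and $f$ be the positive parts of $\eta(x)-\eta(x_k)$ and $F(\eta(x))-F(\eta(x_k))$. Then $d_0=d_{k-1}=0$. Since $a_{jr}\le0$ for $j\ne r$, we get
$$2d_s^{(r)}-d^{(r)}_{s+1}-d^{(r)}_{s-1}+\sum_ja_{jr}f^{(j)}_s\le0.$$
Write $\rho=\sum_r n_r\alpha_r$, so that $n_r>0$ and $\sum_ra_{jr}n_r=1$. Multiply the last inequality by $n_r$ and sum over $r$ and $s$. The terms involving $d$ have nonnegative sum, so $\sum_{j,s}f_s^{(j)}\le0$. Thus $f=0$, and hence $d=0$. $\square$

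## 4. Coxeter–Toda elements

Let $\varphi_r\colon SL_2\to G$ be the root homomorphisms. Let $u_r(z)$ and $u_{-r}(z)$ be the images of the upper and lower unitriangular matrices with off-diagonal entry $z$. For $z\in\mathbb C^n$, put
$$N(z)=u_1(z_1)\cdots u_n(z_n),\qquad M(z)=u_{-1}(-z_1)\cdots u_{-n}(-z_n).$$

Let $g\mapsto g^*$ be the antiholomorphic anti-involution of $G$ that induces the conjugate transpose on each $SL_2$, and let $K=\{g\mid g^*g=1\}$. For real $z$, we have $(N(z)^*)^{-1}=M(z)$.

Give $V(\omega_r)$ a $K$-invariant Hermitian form, linear in the second variable, and a highest weight vector $v_r$ of norm one. The principal minor $\Delta_r(g)=\langle v_r,gv_r\rangle$ satisfies
$$\Delta_r(g^*)=\overline{\Delta_r(g)},\qquad \Delta_r(u_-\,t\,g\,t'u_+)=(tt')^{\omega_r}\Delta_r(g)$$
for $t,t'\in T$ and $u_\pm$ in the upper and lower unipotent subgroups.

A *Coxeter product with diagonals* $(a_r,d_r)$ is an element $\varphi_1(m_1)\cdots\varphi_n(m_n)$, where $m_r\in SL_2$ has diagonal entries $a_r,d_r$. Conjugation by $t\in T$ multiplies the off-diagonal entries of $m_r$ by $t^{\pm\alpha_r}$. So if $a_rd_r\ne1$ for all $r$, then the Coxeter products with given diagonals form one $T$-conjugacy class.

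Suppose that $q_s$ and $q_{s+1}$ are defined at $x$, and put $t_s=q_{s+1}q_s^{-1}$. A *Lax element of $x$ at time $s$* is an element
$$L=M(z)\,t_s\,N(z'),\qquad z_rz'_r=y^{(r)}_{s+1}\quad(r\in I_0).$$
These also form one $T$-conjugacy class. They lie in $Bs_1\cdots s_nB$, and every element of this double coset is regular [St, Rem. 8.8].

The following lemma is the factorization dynamics of [HKKR, Wi] in our normalization.

**Lemma 4.1.**

1. *The Lax elements at time $s$ are the Coxeter products with diagonals $(Q^{(r)}_{s+1}/Q^{(r)}_s,\ Q^{(r)}_{s-1}/Q^{(r)}_s)$.*
2. *If $q_{s+2}$ is defined, then $M(z)^{-1}LM(z)$ is a Lax element at time $s+1$.*

*Proof.* (1) Here $a_r=t_s^{\omega_r}$ and $1-a_rd_r=y_s^{(r)}$. Gauss decomposition gives
$$\varphi_r(m_r)=u_{-r}(-z_r)\,\alpha_r^\vee(a_r)\,u_r(z'_r),\qquad z_rz'_r=y^{(r)}_sa_r^{-2}.$$
Move all $u_{-r}$ to the left and all $u_r$ to the right, using that $u_r$ commutes with $u_{-j}$ for $j\ne r$. For each $j\ne r$, exactly one of $u_{\pm r}$ passes $\alpha_j^\vee(a_j)$, and this multiplies $z_rz_r'$ by $a_j^{-a_{jr}}$. The resulting product is $y_s^{(r)}t_s^{-\alpha_r}=y_{s+1}^{(r)}$.

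(2) A Coxeter product at time $s+1$ has $d_r=t_s^{-\omega_r}$. The same computation with the opposite Gauss decomposition writes it as $N(z'')\,t_s\,M(z)$ with $z_rz''_r=y^{(r)}_{s+1}t_s^{\alpha_r}$. This equals $t_sN(z')M(z)$ with $z_rz'_r=y^{(r)}_{s+1}$. The claim now follows from (1), since all such elements are $T$-conjugate. $\square$

**Proposition 4.2.** *Let $L$ be a Lax element of $x=[t]$ at time $s$. Then $[L]=x$. If $t\in T$ is regular and $L=\gamma t\gamma^{-1}$, then*
$$\Delta_r(\gamma)\,\Delta_r(\gamma^{-1})=\frac{C_r(t)\,t^{s\omega_r}}{Q_s^{(r)}(t)}.\tag{4.1}$$

*Proof.* The centralizer of a regular $t$ is $T$, because $G$ is simply connected. So the left side of (4.1) does not depend on the choice of $L$ or of $\gamma$. Call it $p_s$.

First let $t$ be as in Lemma 2.1. Then all $Q_s^{(r)}(t)$ are positive, and $[L]$ is independent of $s$ by Lemma 4.1. As $s\to\infty$, we have $t_s\to t$ and $y_s^{(r)}\to0$. Taking $z=z'$, the Lax elements converge to $t$. Hence $[L]=[t]$ and $p_s\to1$.

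Write $L=Mt_sN$. At time $s+1$ we may use $M^{-1}\gamma$ in place of $\gamma$. We have $\Delta_r(M^{-1}\gamma)=\Delta_r(\gamma)$ and $\gamma^{-1}M=t\gamma^{-1}N^{-1}t_s^{-1}$. Therefore
$$p_{s+1}=p_s\,t^{\omega_r}\,Q^{(r)}_s/Q^{(r)}_{s+1}.$$
So $p_sQ^{(r)}_st^{-s\omega_r}$ is independent of $s$, and it equals $C_r(t)$ by Lemma 2.1.

Both claims are identities between holomorphic functions on connected Zariski open subsets of $T$. They hold on a nonempty open subset of $T_{>0}$, so they hold everywhere. $\square$

Suppose $t=\exp(2\pi i b)$ with $b$ in the open alcove. For $\alpha>0$, we have $1-t^{-\alpha}=2i\,e^{-\pi i\alpha(b)}\sin\pi\alpha(b)$, and the sine is positive. If $Q_s^{(r)}(t)>0$, then (2.1) and (4.1) give
$$\Delta_r(\gamma)\Delta_r(\gamma^{-1})\in\mathbb R_{>0}\cdot\exp\Bigl(\pi i\,\omega_r\bigl((h+2s)b-\rho^\vee\bigr)\Bigr).\tag{4.2}$$

## 5. Sectorial elements

Let $\mathcal C\subset\mathfrak a$ be compact and convex. We call $A\in G$ *$\mathcal C$-sectorial* if there is a map $Y\colon G\to\mathcal C$ such that
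$$\Delta_r(\gamma^*A\gamma)\in\mathbb R_{>0}\cdot e^{2\pi i\,\omega_r(Y(\gamma))}\qquad(\gamma\in G,\ r\in I_0).$$
We call $A$ *continuously* $\mathcal C$-sectorial if $Y$ can be chosen continuous. Both properties are preserved by the congruences $A\mapsto\gamma^*A\gamma$. In particular, the *positive* elements $\gamma^*\gamma$ are $\{0\}$-sectorial.

**Theorem 5.1** ([KS, Hu, GK]). *If $X\in\mathfrak a$ and $|\alpha(X)|<\frac12$ for every root $\alpha$, then $\exp(2\pi iX)$ is continuously $\operatorname{conv}(WX)$-sectorial.*

This is the complex convexity theorem for $G$ regarded as a real group. Indeed, the logarithm $H$ of the Iwasawa projection satisfies
$$\Delta_r(\gamma^*\exp(2Z)\gamma)=e^{2\omega_r(H(\gamma^*\exp Z))}\qquad(Z\in\mathfrak a).$$
By [KS, Hu], $H$ extends holomorphically to $|\alpha(\operatorname{Im}Z)|<\pi/2$. By [GK], its imaginary part lies in $\operatorname{conv}(W\operatorname{Im}Z)$.

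**Lemma 5.2.** *If $A$ is $\mathcal C$-sectorial and $A'$ is $\mathcal C'$-sectorial, then $[(A^*)^{-1}A']=[\exp(a+2\pi ib)]$ for some $a\in\mathfrak a$ and $b\in\mathcal C+\mathcal C'$.*

*Proof.* Choose $\gamma$ with $\gamma^{-1}(A^*)^{-1}A'\gamma\in B$, and let $t\in T$ be the torus part of this element. Then $A'\gamma v_r=t^{\omega_r}A^*\gamma v_r$. Pairing with $\gamma v_r$ gives
$$\Delta_r(\gamma^*A'\gamma)=t^{\omega_r}\,\overline{\Delta_r(\gamma^*A\gamma)}.$$
So we may take $b=Y(\gamma)+Y'(\gamma)$. $\square$

**Lemma 5.3.** *Let $\kappa\in\mathbb R^n_{>0}$, and suppose that $N(\kappa)$ is continuously $\mathcal C$-sectorial. Then $N(z)$ is $\mathcal C$-sectorial whenever $|z_j|\le\kappa_j$ for all $j$.*

*Proof.* Fix $\gamma$ and consider the polynomials $f_r(z)=\Delta_r(\gamma^*N(z)\gamma)$. On the torus $\{|z_j|=\kappa_j\}$, we have $N(z)=\tau^*N(\kappa)\tau$ with $\tau\in T\cap K$ unique up to the center of $G$. The map $Y$ is invariant under right multiplication by $T$, since $T$ is connected and $Y$ can change only by elements of $Q^\vee$. So $Y(\tau\gamma)$ is a continuous function of $z$ on this torus, and it defines a continuous logarithm of each $f_r$ there.

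In particular, $f_r$ has winding number zero in each variable. Suppose it has no zero when $z_1,\dots,z_{j-1}$ lie in their closed discs and the other variables lie on their circles. By connectedness, the winding number in $z_j$ is zero for all these values. So there is no zero with $z_j$ in its closed disc either. By induction, $f_r$ has no zero on the closed polydisc.

The logarithms therefore extend holomorphically to the polydisc. Their imaginary parts are the Poisson integrals of $2\pi\omega_r(Y(\tau\gamma))$, with the same kernel for every $r$. The claim follows from the convexity of $\mathcal C$. $\square$

**Lemma 5.4.** *If $A$ is $\mathcal C$-sectorial, then $L=(A^*)^{-1}A$ satisfies $L^*AL=A$ and is conjugate to an element of $T\cap K$.*

*Proof.* The identity is immediate. The highest weight orbit in $\mathbb P(V(\omega_r))$ is compact, so there is $c>0$ with $|\langle v,Av\rangle|\ge c\|v\|^2$ for all $v\in Gv_r$. Hence $c\|L^mv\|^2\le|\langle v,Av\rangle|$ for all such $v$ and all $m\in\mathbb Z$. These vectors span $V(\omega_r)$, so $L$ generates a relatively compact subgroup of $G$. $\square$

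## 6. The sector theorem

Throughout this section $k\ge2$ and $\ell=k+h-1$. By (3.3), Theorem 1.1(2) follows once we show $x_k=[g_k]$.

**Lemma 6.1.** *Let $k\ge3$, and let $b$ lie in the open alcove. If $\ell b-\rho^\vee\in Q^\vee$ and $b\in\frac1{\ell-2}\mathcal P$, then $b=\rho^\vee/\ell$.*

*Proof.* The coweight $\ell b$ is strictly dominant, so $\mu=\ell b-\rho^\vee$ is dominant. We have
$$\theta(\mu)\le\frac{2(h-1)}{\ell-2}<2.$$
So $\mu$ is zero or minuscule. A nonzero minuscule coweight does not lie in $Q^\vee$. $\square$

### 6.1. Proof of Theorem 1.1 for even $k$

Put $s=k/2-1$. By (3.2), the class $x_k$ has $t_s=1$ and $y_s=y_{s+1}$. Define $\kappa^{(k)}_r=y_s^{(r)}(x_k)^{1/2}$ and $N_k=N(\kappa^{(k)})$. Then $L=(N_k^*)^{-1}N_k$ is a Lax element of $x_k$ at time $s$.

**Proposition 6.2.** *For even $k$, the following hold.*

1. *$x_k=[g_k]$.*
2. *$N_k$ is continuously $\frac1{2\ell}\mathcal P$-sectorial.*
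3. *$\operatorname{ph}(x)\in\frac1\ell\mathcal P$ for all $x\in\Omega_k$.*

*Proof.* We use induction on $k$. We first show that
$$L=\gamma t\gamma^{-1},\qquad t=\exp(2\pi ib),$$
with $b$ in the open alcove. For $k=2$, Lemma 2.2 gives $x_2=[g_2]$. So this holds with $b=\rho^\vee/\ell$ by Proposition 4.2, as $g_2$ is regular. For $k\ge4$, we have $\kappa^{(k)}_r\le1=\kappa_r^{(2)}$. Statement (2) for $k=2$ and Lemmas 5.3 and 5.4 show that $L$ is conjugate into $T\cap K$. Since $L$ is regular, its phase lies in the open alcove.

Put $D=\gamma^*N_k\gamma$. The identity $L^*N_kL=N_k$ gives $t^{-1}Dt=D$, so $D\in T$. From $\gamma^{-1}=D^{-1}\gamma^*N_k$ we obtain
$$\Delta_r(\gamma)\Delta_r(\gamma^{-1})=D^{-\omega_r}\,|\Delta_r(\gamma)|^2.$$
Since $h+2s=\ell-1$, formula (4.2) yields
$$D\in T_{>0}\cdot\exp\bigl(\pi i(\rho^\vee-(\ell-1)b)\bigr).\tag{6.1}$$
On the other hand, $(D^*)^{-1}D=\gamma^{-1}L\gamma=t$. Comparing this with (6.1) gives $\ell b-\rho^\vee\in Q^\vee$. If $k\ge4$, then $x_k\in\Omega_{k-2}$, so $b\in\frac1{\ell-2}\mathcal P$ by induction. Lemma 6.1 gives $b=\rho^\vee/\ell$. This proves (1).

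Now (6.1) reads $D\in T_{>0}\exp(\pi i\rho^\vee/\ell)$. So $N_k$ is congruent to $\exp(2\pi iX)$ with $X=\rho^\vee/2\ell$. Since $\theta(X)=(h-1)/2\ell<\frac12$, Theorem 5.1 proves (2).

Finally, let $x\in\Omega_k$. Using the values of $t_s$ and $y$ at $x$, define
$$p=t_s^{1/4}\in T_{>0},\qquad \kappa_r=\bigl(y^{(r)}_sy^{(r)}_{s+1}\bigr)^{1/4}.$$
Proposition 3.2 gives $\kappa_r\le\kappa^{(k)}_r$. By (2) and Lemma 5.3, $N(\kappa)$ is $\frac1{2\ell}\mathcal P$-sectorial. So are the congruent elements
$$A=p^{-1}N(\kappa)p^{-1},\qquad A'=pN(\kappa)p.$$
We compute
$$p\,(A^*)^{-1}A'\,p^{-1}=p^2M(\kappa)p^2N(\kappa)=M(z)\,t_s\,N(\kappa),\qquad z_r=\kappa_r\,p^{-2\alpha_r}.$$
Since $t_s^{-\alpha_r}=y^{(r)}_{s+1}/y^{(r)}_s$, we have $z_r\kappa_r=y^{(r)}_{s+1}$. So this is a Lax element of $x$, and $x=[(A^*)^{-1}A']$. Lemma 5.2 and (2.2) prove (3). $\square$

### 6.2. Proof of Theorem 1.1 for odd $k$

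Let $k\ge3$ be odd and put $s=(k-1)/2$. For $0<c<1$, let
$$o(c)=\begin{pmatrix}c&-\sqrt{1-c^2}\\ \sqrt{1-c^2}&c\end{pmatrix}.$$
For $\mathbf c\in(0,1)^n$, let $R(\mathbf c)=\varphi_1(o(c_1))\cdots\varphi_n(o(c_n))\in K$.

Put $c^\circ_r=(1-y^{(r)}_s(x_k))^{1/2}$. By (3.2) and Lemma 4.1, $R(\mathbf c^\circ)$ is a Lax element of $x_k$ at time $s$. It is unitary and regular, so it equals $\gamma\exp(2\pi ib)\gamma^{-1}$ with $\gamma\in K$ and $b$ in the open alcove. Then
$$\Delta_r(\gamma)\Delta_r(\gamma^{-1})=|\Delta_r(\gamma)|^2.$$
As $h+2s=\ell$, formula (4.2) gives $\ell b-\rho^\vee\in Q^\vee$. Moreover $x_k\in\Omega_{k-1}$, so $b\in\frac1{\ell-1}\mathcal P$ by Proposition 6.2. Lemma 6.1 gives $x_k=[g_k]$. This proves Theorem 1.1(2).

Now assume $k\ge h$, and put $\mathcal C=\frac1\ell\mathcal P$. Every root has absolute value less than $\frac12$ on $\mathcal C$. By Theorem 5.1, a unitary element with phase in $\mathcal C$ is $\mathcal C$-sectorial. Lemma 5.2 with $A=P^{-1}$ then gives the following form of the theorem of [HS]:
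$$U\in K,\quad \operatorname{ph}[U]\in\mathcal C,\quad P\text{ positive}\quad\Longrightarrow\quad\operatorname{ph}[PU]\in\mathcal C.\tag{6.2}$$

Let $x\in\Omega_k$. Let $(a_r,d_r)$ be the diagonals of its Lax elements at time $s$, and put $c_r=\sqrt{a_rd_r}$. By (3.1) and Proposition 3.2, $c_r^\circ\le c_r<1$. Write $c_r^\circ=\cos\phi$ with $0<\phi<\pi/2$, and set
$$P_r=\begin{pmatrix}m-\sigma\tan\phi&\sigma\\ \sigma&m+\sigma\tan\phi\end{pmatrix},\qquad m=\frac{c_r}{c_r^\circ},\quad \sigma=\sqrt{c_r^2-(c_r^\circ)^2}.$$
This matrix is positive definite of determinant one, and both diagonal entries of $P_r\,o(c^\circ_r)$ equal $c_r$. The same product can be written as $o(c_r^\circ)P'_r$ with $P_r'$ positive definite.

Let $\mathbf c'$ agree with $\mathbf c$ on $I_+$ and with $\mathbf c^\circ$ on $I_-$. The factors indexed by $I_+$ commute, as do those indexed by $I_-$. Hence $P_+=\prod_{I_+}\varphi_r(P_r)$ and $P_-=\prod_{I_-}\varphi_r(P'_r)$ are positive. Comparing diagonals gives
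$$[R(\mathbf c')]=[P_+R(\mathbf c^\circ)],\qquad [R(\mathbf c)]=[R(\mathbf c')P_-]=[P_-R(\mathbf c')].$$
Since $R(\mathbf c^\circ)$ has phase $\rho^\vee/\ell$, two applications of (6.2) give $\operatorname{ph}[R(\mathbf c)]\in\mathcal C$.

Finally, $x$ is the class of the ordered product of the elements $\alpha_r^\vee(\sqrt{a_r/d_r})\,\varphi_r(o(c_r))$. Moving the torus factors to the left only rescales off-diagonal entries, and a conjugation by $T$ undoes this rescaling. So $x=[tR(\mathbf c)]$ with $t\in T_{>0}$. A third application of (6.2) completes the proof of Theorem 1.1. $\square$

**Remark 6.3.** The equality $x_k=[g_k]$ says that the quantum dimensions of KR modules give the positive solution of the restricted $Q$-system. In untwisted types this statement is part of a conjecture recorded in [KNS]. See [Le] for the classical types and [Gl] for results in type $E$. We have not used those results.

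### 6.3. Consequences

**Corollary 6.4.** *A semisimple element of $G$ is conjugate into $T_{>0}$ if and only if every KR character is positive at it.*

*Proof.* Characters are positive on $T_{>0}$. Conversely, if $x\in\Omega_k$ for all $k$, then $\operatorname{ph}(x)=0$ by Theorem 1.1. $\square$

**Corollary 6.5.** *Let $\prod_{a=1}^n(1+x_az)=\sum_je_jz^j$ be a real polynomial with $e_n>0$. Let $k\ge2$ be even or at least $n$. Suppose that $\det(e_{r+b-a})_{a,b=1}^s>0$ for $0<r<n$ and $1\le s\le k$. If $\vartheta_1\ge\dots\ge\vartheta_n$ are the arguments of the $x_a$ in $(-\pi,\pi]$, then*
$$\vartheta_1+\dots+\vartheta_r\le\frac{\pi\,r(n-r)}{k+n-1}\qquad(0<r<n),$$
*and these constants are optimal.*

*Proof.* Rescale $z$ so that $e_n=1$, and apply Theorem 1.1 to $SL_n$. Here $h=n$ and $\omega_r(\rho^\vee)=r(n-r)/2$. $\square$

**Example 6.6.** For $SL_3$, the set $\Omega_2$ is defined by $e_1^2>e_2>0$ and $e_2^2>e_1>0$. The theorem places the roots of $\lambda^3-e_1\lambda^2+e_2\lambda-1$ in the closed right half-plane. This agrees with the Routh–Hurwitz criterion, since these inequalities imply $e_1e_2>1$. The extremal class has $e_1=e_2=1$ and eigenvalues $i,1,-i$.

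**Problem 6.7.** Prove Theorem 1.1(1) for odd $k<h$. The only step of Section 6.2 that uses $k\ge h$ is (6.2).

**Problem 6.8.** Find the corresponding sector theorem for the KR characters of the untwisted types $B_n^{(1)}$, $C_n^{(1)}$, $F_4^{(1)}$ and $G_2^{(1)}$.
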